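\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}
\def\fd{\hfill$\square$\medskip}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\res}{res}
\newcommand{\ct}[1]{\big\langle#1\big\rangle}
\begin{document}
\title{\emph{WDVV solutions associated with star-shaped Kac--Moody root systems and exceptional Jacobi groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every star-shaped Kac--Moody root system, of finite, affine or indefinite type, we attach an explicit solution of the WDVV equations. It is a cubic polynomial plus a sum of trilogarithms over the positive roots, and its coefficients are the Euler characteristics of the generic character varieties of a punctured sphere. We prove that it is the almost dual prepotential of the quantum cohomology of the corresponding orbifold projective line, and that the flat coordinates of this Frobenius manifold are basic invariants of the Kac--Moody Weyl group. We also compute the almost dual prepotentials of the Jacobi groups of types $E_6,E_7,E_8,F_4,G_2,D_4,B_3$. This answers a question of Strachan for these groups, and the answer is not of the conjectured form.

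\bigskip\noindent MSC (2020) primary: 53D45; secondary: 14M35, 17B67, 11F50.
\end{abstract}

\tableofcontents

\section{Introduction}
A function $F(t^1,\dots,t^N)$ solves the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations if the matrices $F_\alpha=(\partial_\alpha\partial_\beta\partial_\gamma F)_{\beta\gamma}$ satisfy
\begin{equation}\label{WDVV}
F_{\alpha}F_1^{-1}F_{\beta}=F_{\beta}F_1^{-1}F_{\alpha},\qquad \alpha,\beta=1,\dots,N,
\end{equation}
with $F_1$ constant and invertible. Dubrovin's theory of Frobenius manifolds \cite{D1} produces solutions from Hurwitz spaces, from orbit spaces of reflection groups and from quantum cohomology. Each of them comes with a second solution, the almost dual prepotential $F^\star$, written in flat coordinates of the intersection form \cite{D2}. Few of these functions are known in closed form. Our purpose is to compute $F^\star$ for the exceptional Jacobi groups and, beyond the elliptic case, for all star-shaped Kac--Moody Weyl groups.

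We first recall what is known. For a finite Coxeter group, $F^\star$ is a sum of terms $\alpha^2\log\alpha$ over the roots \cite{D2}. For the extended affine Weyl groups of Dubrovin and Zhang \cite{DZ} of type $ADE$, it is a finite sum of trilogarithms: Brini, Ma and Strachan \cite{BrMS} identified it with the potential of Bryan and Gholampour \cite{BG}, and foldings are treated in \cite{Ma}. The orbit spaces of the Jacobi groups in Bertola's series $A$ and $B$ are described by genus one Hurwitz spaces \cite{Be}. Rejeb \cite{R2}, using his formula from \cite{R1}, computed the prepotential of every genus one Hurwitz space equipped with the holomorphic differential, and expressed the Jacobi forms of type $A$ through flat coordinates. The almost dual prepotentials of Bertola's two series are sums of elliptic trilogarithms \cite{RS,St}.

Two problems remain. First, Strachan \cite{St} asked for the almost dual prepotentials of the other Jacobi groups, and conjectured that they come from elliptic $\vee$-systems with $h^\vee_{\mathfrak U}=0$. Second, Shiraishi and Takahashi expect the quantum cohomology of an orbifold line of negative Euler characteristic to be described by the invariant theory of an indefinite Weyl group (see the introduction of \cite{Sh}). To our knowledge no almost dual prepotential was known in this range.

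Theorem \ref{Main} gives the almost dual prepotential of every orbifold projective line. It has the form
$$
F^\star=\text{cubic}+\sum_{\alpha>0}\E_\alpha\,\Li_3(e^{\alpha}).
$$
Here $\alpha$ runs over the positive roots, real and imaginary, of a star-shaped Kac--Moody algebra. The coefficient $\E_\alpha$ is the Euler characteristic of the variety of local systems on a punctured sphere with generic semisimple local monodromies of type $\alpha$ (it equals $1$ for roots supported on a leg). Thus these Euler characteristics satisfy the WDVV equations. Proposition \ref{Fstar} adds continuous parameters to the solution. Theorem \ref{Orbit} shows that the flat coordinates are basic Weyl group invariants, which establishes the expected orbit space description at the level of formal Fourier series. Theorem \ref{Jacobi} solves Strachan's problem for the seven types in which the Jacobi group carries the Frobenius structure of Saito and Satake \cite{Sa,Sat}, including all five exceptional types. His conjecture fails for each of these structures. We make no claim about the two remaining classical series of Jacobi groups, to which that construction does not apply.

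Our method is the residue calculus of Hurwitz spaces, applied to an object which is not a Riemann surface. We glue $k$ discs and one further disc, counted with multiplicity $2-k$, along a common cut. The multiplicities add up to $2$, and this is all that the bilinear relations and the variational formulas require. With polynomial data on the discs, the resulting superpotential $\lambda$ generates Hurwitz numbers. With logarithmic data it generates Euler characteristics of character varieties. The substitution $\lambda\mapsto-\log\lambda$ passes from the first case to the second.

We rely on the formula of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} for $E$-polynomials. The expression of the Gromov--Witten potential through Hurwitz numbers is due to Rossi \cite{Ro}. Our gluing condition is akin to the equations for limit shapes of partitions in \cite{MN,NP}. The main theorem is also consistent with two ideas that we do not use: the relation of character varieties to curve counting on local orbifold curves \cite{CDDP}, and that of the second structure connection to the canonical bundle \cite{IMM}.

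Section 2 contains the background on almost duality and on the two generating functions. Section 3 constructs the glued superpotentials and proves the residue formula. Section 4 contains the main theorem, the invariant theory and some special cases. Section 5, which is independent of Sections 3 and 4, treats the Jacobi groups.

\section{Preliminaries}
We identify symmetric tensors with homogeneous forms. In affine coordinates, $d^3F$ is the cubic form of third derivatives, so its value on a velocity vector is $\dddot F$ along the corresponding straight line. For a Laurent series $f$ in $w$, we write $\langle f\rangle$ for its constant term and $[w^n]f$ for the coefficient of $w^n$. We put $D=w\partial_w$, and $D^{-1}w^n=w^n/n$ for $n\neq0$.

\subsection{Almost duality}
Let $(\eta,\circ,e,E)$ be a Frobenius structure of charge one. Where $E$ is invertible, put
\begin{equation}\label{dual}
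g(X,Y)=\eta(E^{-1}\circ X,Y),\qquad c^\star(X,Y,Z)=\eta(E^{-2}\circ X\circ Y,Z).
\end{equation}
By \cite{D2}, the intersection form $g=c^\star(E,\cdot,\cdot)$ is flat. In its flat coordinates $c^\star=d^3F^\star$, and $F^\star$ satisfies the associativity equations with respect to $g$. If $d^3F=\sum\eta_md\lambda_m^3$ in canonical coordinates, normalized by $E\lambda_m=\lambda_m$, then
\begin{equation}\label{cstar}
c^\star=\sum_m\eta_m\lambda_m^{-2}d\lambda_m^3 .
\end{equation}

\begin{Lemma}\label{diag}
Let $F$ be a function or a formal series in $N$ variables, with $F_1$ constant and invertible. Suppose that, over some field extension, $d^3F=\sum_{m=1}^N\eta_m\omega_m^3$ for one-forms $\omega_m$ with $\omega_m(\partial_1)=1$. Then $F$ solves (\ref{WDVV}), and the $\omega_m$ are dual to a basis of idempotents.
\end{Lemma}
\emph{Proof:} Since $F_1=\sum\eta_m\omega_m^2$ is invertible, the $\omega_m$ form a basis and $\eta_m\ne0$. In this basis $F_1^{-1}F_\alpha$ is diagonal, with entries $\omega_m(\partial_\alpha)$. \fd

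\subsection{Hurwitz numbers and character varieties}
Fix $k\geq1$ and series $P_i(w)=\sum_{n\ge1}P_{i,n}w^n$, $i=1,\dots,k$. For partitions $\mu^1,\dots,\mu^k$ of $d$, let ${\rm Hur}(\mu)$ be the number of connected genus zero coverings of $\P^1$ with profile $\mu^i$ over the $i$-th of $k$ fixed points and no other branching, each weighted by $1/|{\rm Aut}|$. Put
\begin{equation}\label{H}
H(P;Q)=\sum_{d\ge1}Q^d\sum_{\mu}{\rm Hur}(\mu)\prod_{i,j}P_{i,\mu^i_j}.
\end{equation}
These coverings are planar constellations, so $\sum_\mu{\rm Hur}(\mu)\le C_k^d$ for some constant $C_k$ \cite{BS}.

Next let $\mu=(\mu^1,\dots,\mu^k)$ consist of sequences of nonnegative integers with a common sum $d\geq1$. Choose semisimple conjugacy classes $\mathcal C_i\subset GL_d(\C)$ with eigenvalue multiplicities $\mu^i_1,\mu^i_2,\dots$, generic in the sense of \cite{HLRV}. Let $\E_\mu$ be the Euler characteristic of the character variety
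$$
\mathcal M_\mu=\{(X_1,\dots,X_k)\in\mathcal C_1\times\dots\times\mathcal C_k:\ X_1\cdots X_k=1\}/\!/GL_d(\C).
$$
The series
\begin{equation}\label{Phi}
\Phi(P;Q)=\sum_\mu\E_\mu\Li_3\big(Q^dx^\mu\big),\qquad x^\mu=\prod_{i,j}x_{ij}^{\mu^i_j},\qquad P_{i,n}=\frac1n\sum_jx_{ij}^n,
\end{equation}
is symmetric in each of the alphabets $(x_{ij})_{j\geq 1}$. Hence its $Q^d$-coefficient is a polynomial in the $P_{i,n}$, of weight $d$ for each $i$ when $P_{i,n}$ has weight $n$.

Throughout Sections 2 and 3, the pair $(V,\G)$ stands for either of
\begin{equation}\label{cases}
(V,\G)=(w,\ H),\qquad\qquad (V,\G)=(-\log(1-w),\ \Phi).
\end{equation}
We write $V=\sum V_nw^n$, and $\G_k$ when $k$ has to be specified.

\begin{Lemma}\label{HJ}
\emph{1)} We have $\G_1=\sum_nQ^nV_nP_{1,n}/n$, and $\G_k|_{P_k=V}=\G_{k-1}$ for $k\geq2$.\\
\emph{2)} Put $\widetilde N_i=\sum_nn\,(\partial\G/\partial P_{i,n})\,w^{-n}$. For every $r\geq 1$, the series $\ct{(P_i+\widetilde N_i)^r}$ is independent of $i$.
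\end{Lemma}
\emph{Proof:} Let $q=e^{-\hbar}$. Put $\rho_n=1/\hbar$ in the first case of (\ref{cases}) and $\rho_n=n/(1-q^n)$ in the second. Let $s_\nu[P]$ be the Schur function evaluated at the power sums $p_n=\rho_nP_n$, and let
$$
Z(Q)=\sum_\nu Q^{|\nu|}s_\nu[V]^{2-k}\prod_{i=1}^ks_\nu[P_i].
$$
We claim that, coefficientwise,
\begin{equation}\label{limit}
\log Z=\hbar^{-2}\big(\G+O(\hbar)\big).
\end{equation}
In the first case $s_\nu[V]=\hbar^{-|\nu|}\dim\nu/|\nu|!$. By the Frobenius and Riemann--Hurwitz formulas, $\log Z$ counts connected coverings of genus $\mathsf g$ with weight $\hbar^{2\mathsf g-2}$, which gives (\ref{limit}). In the second case we use \cite[Theorem 1.2.3]{HLRV} in genus zero. The Macdonald polynomials in that theorem specialize to $s_\nu[P_i]/s_\nu[V]$ and the hook factor to $q^{|\nu|}s_\nu[V]^2$, so the theorem reads
$$
\log Z(qQ)=\sum_{r\ge1}\frac{q^r}{r(1-q^r)^2}\sum_\mu q^{-r\dim\mathcal M_\mu/2}\,E(\mathcal M_\mu;q^r)\,(Q^dx^\mu)^r .
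$$
The $E$-polynomial satisfies $E(\mathcal M_\mu;1)=\E_\mu$, and (\ref{limit}) follows.

Statement 1) now follows from the definition of $Z$ and the Cauchy identity. For 2), recall that for every $\theta$ the operator
$$
\Big\langle\exp\Big(\sum_n\frac{1-\theta^{-n}}{n}p_nw^n\Big)\exp\Big(-\sum_n(1-\theta^n)w^{-n}\frac{\partial}{\partial p_n}\Big)\Big\rangle
$$
is diagonal on Schur functions: it is the Macdonald operator with equal parameters \cite{AMOS}. So the result of applying it to $Z$ in the $i$-th set of variables does not depend on $i$. Take $\theta=e^{b\hbar}$. The first exponent tends to $bP_i$ as $\hbar\to0$. The second exponential shifts $P_{i,n}$ by $bn\hbar^2w^{-n}(1+O(\hbar))$. Dividing by $Z$ and using (\ref{limit}), we find in the limit that $\ct{\exp b(P_i+\widetilde N_i)}$ is independent of $i$. \fd

\section{Glued superpotentials and the corresponding residue formula}
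\subsection{Construction}
Put
$$
\eps_0=2-k,\qquad \eps_1=\dots=\eps_k=1,\qquad\text{so that}\quad\sum_{i=0}^k\eps_i=2 .
$$
Let $\O$ be a $\C$-algebra without zero divisors, usually the ring of holomorphic functions on a small polydisc of parameters. We work in $\O((v))[[Q]]$. An element $w$ congruent modulo $Q$ to $v$ times a unit of $\O[[v]]$ can replace $v$ as the variable of this ring, and residues of one-forms do not depend on this choice. Put
$$
\xi=v+Q/v,\qquad \delta=v-Q/v,\qquad R=\O[[\xi,Q]]\subset\O((v))[[Q]].
$$
Then $d\xi=\delta\,dv/v$ and $\delta^2=\xi^2-4Q$. For $f\in R$ the form $f\,d\xi$ is exact, so its residue vanishes. A prime will denote $\partial_\xi$.

\begin{Def}\label{glued}
Let $u\in\O[[Q]]$ and $P_0,\dots,P_k\in w\O[[w,Q]]$, where each $P_{i,1}$ is the square of a unit. A glued superpotential with data $(u,P)$ consists of $\lambda\in R$ and units $\gamma_0,\dots,\gamma_k\in R$ with $\prod_i\gamma_i^{\eps_i}=1$ such that, for $w_i=v\gamma_i$,
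\begin{equation}\label{Lambda}
\lambda=\Lambda_i(w_i),\qquad \Lambda_i=u+P_i+N_i,\qquad N_i=\sum_{n\geq1}N_{i,n}w^{-n}\in Qw^{-1}\O[w^{-1}][[Q]].
\end{equation}
\end{Def}
Since $dw_i/w_i-dv/v\in R\,d\xi$, we have
\begin{equation}\label{moments}
\ct{\Lambda_i^r}=\res\ \lambda^r\,\frac{dv}{v}\qquad\text{for all }i\text{ and all } r\geq1.
\end{equation}
In particular, it is enough to prescribe the constant term $u$ in (\ref{Lambda}) for $i=0$.

\begin{Prop}\label{exist}
A glued superpotential with given data exists and is unique up to $v\mapsto-v$. In particular the $N_i$ are unique, and they do not depend on $u$.
\end{Prop}
\emph{Proof:} Modulo $Q$, put $y=\lambda-u$. The conditions say that $w_i=P_i^{-1}(y)$, where $P_i^{-1}$ is the inverse series, and that $v^2=\prod_iP_i^{-1}(y)^{\eps_i}$. As $\sum\eps_i=2$, this determines $v$ up to sign as an invertible series in $y$.

Suppose the conditions hold modulo $Q^n$, and allow the constant terms of $\Lambda_1,\dots,\Lambda_k$ to be unknown. Add $Q^n\varphi(\xi)$ to $\lambda$, multiply $\gamma_i$ by $1+Q^ne_i(\xi)$, and add $Q^n(c_i+\nu_i)$ to $\Lambda_i$, where $c_i\in\O$, $c_0=0$ and $\nu_i\in w^{-1}\O[w^{-1}]$. The conditions modulo $Q^{n+1}$ become
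$$
\varphi(v)-DP_i(w_i)\,e_i(v)-c_i-\nu_i(w_i)=b_i,\qquad \sum_i\eps_ie_i(v)=b,
$$
with known $b_i\in\O((v))$ and $b\in\O[[v]]$. The polar parts determine the $\nu_i$. The constant terms then determine $\varphi(0)$ and the $c_i$. What remains expresses $e_i$ as $(\varphi-\varphi(0))/DP_i(w_i)$ plus a known power series. The last equation now determines $\varphi-\varphi(0)\in v\O[[v]]$, because $\sum_i\eps_i/DP_i(w_i)=2/y+O(1)$.

Finally, changing $u$ only adds a constant to $\lambda$. \fd

By uniqueness, the construction commutes with substitutions of parameters. For data independent of $Q$, the coefficients of the $N_i$ are therefore universal polynomials in the $P_{j,n}$ and $P_{j,1}^{\pm1/2}$.

For $f\in R$ write $f_\pm$ for its values at $\xi=\pm2\sqrt Q$. Note that $\lambda'$ is a unit of $R$, and put
\begin{equation}\label{etapm}
\eta_\pm=\pm\frac1{2\sqrt Q\,\lambda'_\pm}.
\end{equation}

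\begin{Remark}\label{scale}\rm
Let $c,c_0,\dots,c_k$ be units of $\O[[Q]]$ with $c^2=\prod c_i^{\eps_i}$. In the variables $cv$, $c_iw_i$ and $c^2Q$, a glued superpotential is again a glued superpotential, with $\Lambda_i(w)$ replaced by $\Lambda_i(w/c_i)$. The quantities $\lambda_\pm$ and $\eta_\pm$ are unchanged.
\end{Remark}

\subsection{Variational formulas}
For the rest of this section the data do not depend on $Q$. A dot denotes a derivation of $\O$. It acts on $\lambda$ and $\gamma_i$ at fixed $v$, and on $\Lambda_i,P_i,N_i$ at fixed $w$. In a term with index $i$, the bracket $\langle\cdot\rangle$ and the operator $D$ refer to $w_i$.

Call a family $(f_i)_{i=0}^k$ \emph{balanced with numerator} $M$ if $f_i=E_i+M/\delta$ with $E_i,M\in R$ and $\sum\eps_iE_i=0$. Balanced families form an $R$-module.

\begin{Lemma}\label{bil}
For balanced families $(f_i)$ and $(\widetilde f_i)$ with numerators $M$ and $\widetilde M$,
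$$
\sum_i\eps_i\res\ f_i\widetilde f_i\,d\xi=\frac{(M\widetilde M)_+-(M\widetilde M)_-}{2\sqrt Q}.
$$
\end{Lemma}
\emph{Proof:} The products $E_i\widetilde E_i$ have no residue, and the mixed terms cancel in the sum. What remains is $2\res M\widetilde M\,d\xi/\delta^2$. Write $M\widetilde M=m_0+m_1\xi+\delta^2m_2$ with $m_0,m_1\in\O[[Q]]$ and $m_2\in R$. Since $\res d\xi/\delta^2=0$ and $\res\xi\,d\xi/\delta^2=1$, both sides equal $2m_1$. \fd

\begin{Prop}\label{var}
The one-form $\vartheta=\sum_i\eps_i\ct{N_i\,D^{-1}dP_i}$ on the parameter space is closed. If $\vartheta=d\mathcal F$, then
\begin{equation}\label{third}
\dddot{\mathcal F}=\sum_\pm\eta_\pm\dot\lambda_\pm^3+\sum_i\eps_i\Big(\ct{N_iD^{-1}\dddot P_i}+3\ct{\dot N_iD^{-1}\ddot P_i}-\ct{\dot\Lambda_i^3/D\Lambda_i}\Big).
\end{equation}
\end{Prop}
\emph{Proof:} Write $dw_i/w_i=\sigma_i\,d\xi$ and $\kappa_i=\dot\gamma_i/\gamma_i$. Then
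\begin{equation}\label{basic}
\sigma_i=\frac1\delta+\frac{\gamma_i'}{\gamma_i},\qquad D\Lambda_i=\frac{\lambda'}{\sigma_i},\qquad\dot\lambda=\dot\Lambda_i+\kappa_iD\Lambda_i .
\end{equation}
So the families $\sigma_i$, $\kappa_i$ and $\dot\Lambda_i\sigma_i=\dot\lambda\sigma_i-\lambda'\kappa_i$ are balanced, with numerators $1$, $0$ and $\dot\lambda$. Lemma \ref{bil} gives
\begin{equation}\label{j2}
\sum_i\eps_i\ct{f\,\dot\Lambda_i^j/D\Lambda_i}=\sum_i\eps_i\res\ \frac f{\lambda'}\dot\Lambda_i^j\sigma_i^2\,d\xi=\sum_\pm\eta_\pm f_\pm\dot\lambda_\pm^j,\qquad f\in R,\quad j=0,1,2.
\end{equation}
By (\ref{j2}) with $f=1$, the right hand side of (\ref{third}) does not change when the same constant is added to $\dot\lambda$ and to all the $\dot\Lambda_i$. We may therefore assume $u=0$.

Let $\psi_i=D^{-1}\dot\Lambda_i$. Then $d\psi_i=\dot\lambda\,dv/v+E_i\,d\xi$ with $E_i\in R$ and $\sum\eps_iE_i=0$. By (\ref{moments}), $\dot\lambda$ has no constant term in $v$, so $\dot\lambda=\sum_{n\ge1}b_n(v^n+Q^nv^{-n})$ with $b_n\in\O[[Q]]$. Hence $\dot\lambda\,dv/v=d(C\delta)$ with $C\in R$, and
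$$
\psi_i=C\delta+G_i+\text{const}_i,\qquad G_i\in R,\quad \sum\eps_iG_i=0 .
$$
Up to constants, $(\psi_i)$ is thus balanced with numerator $C\delta^2$, which vanishes at $\xi=\pm2\sqrt Q$. Let $\widetilde\psi_i$ be the corresponding family for a second derivation. Lemma \ref{bil} gives $\sum\eps_i\res\psi_i\,d\widetilde\psi_i=0$. In coordinates this says $\sum_{i,n}\eps_i\,dP_{i,n}\wedge dN_{i,n}/n=0$, so $\vartheta$ is closed.

The derivative of $\psi_i$ at fixed $v$ equals $D^{-1}\ddot\Lambda_i+\kappa_i\dot\Lambda_i$. It also equals $\dot C\delta+\dot G_i+\text{const}$, so its pairing with $d\psi_i$ vanishes for the same reason. Using (\ref{basic}), and then (\ref{j2}) with $f=\dot\lambda$ and $j=2$, we get
\begin{equation}\label{key}
\sum_i\eps_i\ct{\ddot\Lambda_iD^{-1}\dot\Lambda_i}=\sum_i\eps_i\ct{\kappa_i\dot\Lambda_i^2}
=\sum_\pm\eta_\pm\dot\lambda_\pm^3-\sum_i\eps_i\ct{\dot\Lambda_i^3/D\Lambda_i}.
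\end{equation}
Finally, differentiate $\dot{\mathcal F}=\sum\eps_i\langle N_iD^{-1}\dot P_i\rangle$ twice and substitute
$\langle\ddot N_iD^{-1}\dot P_i\rangle=\langle\ddot\Lambda_iD^{-1}\dot\Lambda_i\rangle+\langle\dot N_iD^{-1}\ddot P_i\rangle$. Together with (\ref{key}), this gives (\ref{third}). \fd

\subsection{The Laurent coefficients}
\begin{Prop}\label{ident}
Let $(V,\G)$ be as in (\ref{cases}) and take $P_0=V$. Then
$$
N_{i,n}=n\,\frac{\partial\G}{\partial P_{i,n}},\qquad i=1,\dots,k,\quad n\geq1 .
$$
In other words, $\vartheta=d\G$.
\end{Prop}
\emph{Proof:} We take $u=0$ and use induction on $k$.

Let $k=1$, so that $\gamma_0\gamma_1=1$. The ring $\O[[v,Q/v]]$ contains $R$ and equals $\O[[w_0,Q/w_0]]$. So $N_0(w_0)$ is a series in positive powers of $Q/w_0$ with coefficients in $\O[[Q]]$. The involution $v\leftrightarrow Q/v$ of this ring fixes $R$ and sends $w_0$ to $Q/w_1$. Applying it to $\lambda=V(w_0)+N_0(w_0)$ gives $N_1(w)=V(Q/w)$. This agrees with Lemma \ref{HJ}.

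Let $k\ge2$. Suppose that $N_i\equiv\widetilde N_i$ modulo $Q^d$ for $i\geq1$, and let $\nu_i$ be the $Q^d$-coefficient of $N_i-\widetilde N_i$. Choose $n_0$ such that the $\nu_i$ involve only $w^{-n}$ and $P_{j,n}$ with $n\le n_0$. Both $\vartheta$ and $d\G$ are closed. So near the point $P_1=\dots=P_k=V$ there is a holomorphic function $G$ of these finitely many variables with $\nu_i=\sum_nn(\partial G/\partial P_{i,n})w^{-n}$.

Compare (\ref{moments}) with Lemma \ref{HJ} at order $Q^d$. We find that $\langle P_i^r\nu_i\rangle$ is independent of $i\geq1$. Thus $G$ is annihilated by the vector fields
$$
X_k^{(r)}-X_1^{(r)},\quad r=1,\dots,n_0,\qquad\text{where}\quad X_i^{(r)}=\sum_{n\le n_0}n\,\big([w^n]P_i^r\big)\frac{\partial}{\partial P_{i,n}} .
$$
The matrix $(n[w^n]P_k^r)$ is triangular with nonzero diagonal. Hence these fields span a complement to the tangent space of the slice $P_k=V$.

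On this slice, a glued superpotential for $k-1$ gives one for $k$ by setting $\gamma_k=\gamma_0$. By Lemma \ref{HJ} and the induction hypothesis, $\nu_1,\dots,\nu_{k-1}$ vanish there, so $G$ is constant on the slice. Compositions of the flows of our vector fields, starting from the slice, fill an open set. So $G$ is constant and all the $\nu_i$ vanish near the chosen point. Being algebraic, they vanish identically. \fd

\subsection{The residue formula}
Keep $P_0=V$. Suppose that each $DP_i$ is a rational function of $w$ which does not vanish at $\infty$ and whose zeros in $\C^*$ are simple. Each such zero deforms $Q$-adically to a unique zero of $D\Lambda_i$, at which we put
$$
\lambda_m=\Lambda_i,\qquad \eta_m=1/D^2\Lambda_i .
$$
Let $m$ run over these critical points, for all $i$, and over the two symbols $\pm$. Let $\Pi_i$ consist of $\infty$ and the poles of $DP_i$.

\begin{Cor}\label{residue}
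We have $\displaystyle\sum_m\eta_m\dot\lambda_m^3=\dddot\G-\sum_{i=0}^k\eps_iJ_i$, where
\begin{equation}\label{J}
J_i=\ct{N_iD^{-1}\dddot P_i}+3\ct{\dot N_iD^{-1}\ddot P_i}+\sum_{w\in\Pi_i}\res_w\frac{\dot\Lambda_i^3}{D\Lambda_i}\frac{dw}w .
\end{equation}
\end{Cor}
\emph{Proof:} Each $Q$-coefficient of the one-form in (\ref{J}) is rational in $w$. Its poles lie at $0$, in $\Pi_i$ and at the zeros of $DP_i$ in $\C^*$. The residue at $0$ is $\langle\dot\Lambda_i^3/D\Lambda_i\rangle$, and the residue at a zero is $\eta_m\dot\lambda_m^3$. Now combine the residue theorem with Propositions \ref{var} and \ref{ident}. \fd

\section{WDVV prepotentials associated with star-shaped root systems}
\subsection{The main result}
We first evaluate $J_i$ for two kinds of data, dropping the index $i$. In both cases $P$ is a function of $e^\zeta w$, and we shall see that $J$ does not depend on $N$. Once $N$ is set to zero, write $\dot P=\dot\zeta DP+P^\circ$. The terms of $(\dot u+\dot P)^3/DP$ containing $\dot\zeta$ are regular outside $\Pi$ and take the value $3\dot\zeta\dot u^2$ at $w=0$. The residue theorem then gives
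\begin{equation}\label{Jred}
J=-3\dot\zeta\dot u^2+\sum_{w\in\Pi}\res_w\frac{(\dot u+P^\circ)^3}{DP}\frac{dw}w .
\end{equation}
Put
$$
\mathcal L(x)=\Li_3(e^x)+\frac{x^3}{12},\qquad\text{so that}\qquad \mathcal L'''(x)=\frac{e^x}{1-e^x}+\frac12\quad\text{is odd}.
$$

\begin{Lemma}\label{logleg}
Let $P=-\sum_jm_j\log(1-e^{\zeta+z_j}w)$, where the $m_j$ are nonzero constants, $a=\sum m_j\ne0$, $\sum m_jz_j=0$ and the $e^{z_j}$ are distinct. Along straight lines in $(u,\zeta,z)$, the quantity $-J$ is the third derivative of
$$
\frac{u^2\zeta}2-\frac{u^3}{6a}+\frac u2\sum_jm_jz_j^2+\frac a{12}\sum_jm_jz_j^3+\sum_{j<l}m_jm_l\,\mathcal L(z_l-z_j).
$$
\end{Lemma}
\emph{Proof:} Near a finite pole write $\Lambda=-m\log(1-e^yw)+\rho$ with $\rho$ regular. Then $\dot\Lambda=\dot yD\Lambda+(\dot\rho-\dot yD\rho)$. The forms $D\Lambda\,dw/w$ and $(D\Lambda)^2dw/w$ have residues $-m$ and $m^2-2mD\rho$. So the residue in (\ref{J}) at $w=e^{-y}$ is
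$$
m^2\dot y^3+m\dot y^3D\rho-3m\dot y^2\dot\rho .
$$
This logarithm contributes $-m\dot y^3DN(e^{-y})+3m\dot y^2\dot N(e^{-y})$ to the first two terms of (\ref{J}), so $N$ cancels. It does not contribute at $\infty$ either. Hence (\ref{Jred}) applies, and
$$
J=-3\dot\zeta\dot u^2+\frac{\dot u^3}a+\sum_j\big(m_j^2\dot z_j^3-3m_j\dot z_j^2\dot u\big)+\sum_{j\ne l}m_jm_l\big(\dot z_j^3-3\dot z_j^2\dot z_l\big)\Big(\mathcal L'''(z_l-z_j)-\frac12\Big).
$$
Since $\sum m_l\dot z_l=0$, the terms with $-\frac12$ add up to $-\frac a2\sum m_j\dot z_j^3-\sum m_j^2\dot z_j^3$. Since $\mathcal L'''$ is odd, the terms containing it add up to $-\sum_{j<l}m_jm_l(\dot z_l-\dot z_j)^3\mathcal L'''(z_l-z_j)$. \fd

\begin{Prop}\label{Fstar}
Let $m_{ij}$, for $1\le i\le k$ and $1\le j\le r_i$, be nonzero complex numbers with $a_i=\sum_jm_{ij}\ne0$. Put
$$
\chi=2-k+\sum_{i=1}^k\frac1{a_i}.
$$
Consider variables $p,\tau,z_{ij}$ with $\sum_jm_{ij}z_{ij}=0$, and let $P_{i,n}=\frac1n\sum_jm_{ij}e^{nz_{ij}}$. Then the formal series in $e^\tau$
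\begin{equation}\label{Fm}
\frac{\chi p^3}6+\frac{p^2\tau}2+\sum_{i,j}m_{ij}\Big(\frac{a_i}{12}z_{ij}^3-\frac p2z_{ij}^2\Big)+\sum_i\sum_{j<l}m_{ij}m_{il}\,\mathcal L(z_{il}-z_{ij})+\Phi(P;e^\tau)
\end{equation}
solves the WDVV equations with $t^1=p$.
\end{Prop}
\emph{Proof:} Take the data $u=-p$, $P_0=-\log(1-w)$, $P_1(e^\tau w)$, $P_2,\dots,P_k$. We have $DP_i/w=\sum_jm_{ij}/(e^{-z_{ij}}-w)$. For generic $z$ this function does not vanish at $0$ and has $r_i-1$ simple zeros. Indeed, a multiple zero persisting for all positions of the poles would also be a zero of the derivative with respect to one pole, and that derivative has no zero in $\C$.

So Corollary \ref{residue} applies, and $m$ takes $2+\sum(r_i-1)$ values, which is the number of variables. By Remark \ref{scale}, the $\lambda_m$ and $\eta_m$ depend on $Q$ and $\tau$ only through $Qe^\tau$, so we may set $Q=1$. Apply Lemma \ref{logleg} for each $i$, with $a=1$ for $i=0$. It shows that the third differential of (\ref{Fm}) is $\sum\eta_md\lambda_m^3$. We have $\partial_u\lambda_m=1$, and the Hessian of the $p$-derivative of (\ref{Fm}) is the nondegenerate form $\chi\,dp^2+2\,dp\,d\tau-\sum m_{ij}dz_{ij}^2$. Lemma \ref{diag} finishes the proof. \fd

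We turn to polynomial data. Let $\langle\cdot\rangle_\infty$ denote the constant term of the expansion at $w=\infty$. For an integer $a\geq 1$, let $P^{(a)}(w)$ be the monic polynomial of degree $a$ without constant term determined by
$$
\ct{(P^{(a)})^{j/a}}_\infty=\frac ja\,t_{a-j},\qquad j=1,\dots,a-1.
$$
Lagrange inversion expresses its coefficients through the partial ordinary Bell polynomials:
\begin{equation}\label{Bell}
[w^n]P^{(a)}=\sum_{r=1}^{a-n}\frac{(n/a)^{r-1}}{r!}\,\mathcal B_{a-n,r}(t_{a-1},t_{a-2},\dots)=t_n+(\text{nonlinear terms in }t_{n+1},\dots,t_{a-1})
\end{equation}
for $1\leq n<a$.

\begin{Lemma}\label{polyleg}
Let $P=P^{(a)}(e^\zeta w)$. There is a polynomial $\mathcal A_a(t_1,\dots,t_{a-1})$, with no terms of order less than three, such that $\dddot{\mathcal A}_a=\ct{(\dot P^{(a)})^3/DP^{(a)}}_\infty$. Along straight lines in $(u,\zeta,t_1,\dots,t_{a-1})$, the quantity $-J$ is the third derivative of
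$$
\frac{u^2\zeta}2+\frac u{2a}\sum_{n=1}^{a-1}t_nt_{a-n}+\mathcal A_a .
$$
\end{Lemma}
\emph{Proof:} Let $N$ be any varying series in negative powers of $w$. Put $K=\Lambda^{1/a}=e^\zeta w+\cdots$ and $t_0=u$. For $1\le j\le a$ we have $\langle K^j\rangle_\infty=jt_{a-j}/a$, whatever $N$ is. Equivalently,
\begin{equation}\label{s}
s:=\log w=\log K-\zeta-\frac1a\sum_{j=1}^at_{a-j}K^{-j}+O(K^{-a-1}).
\end{equation}
So at fixed $K$ we have $\ddot s=O(K^{-a-1})$ and $-\dot s=U:=\dot\Lambda/D\Lambda=O(1)$. Differentiating $\Lambda(e^s)=K^a$ twice gives
$$
\ddot\Lambda=D(U^2D\Lambda)-\ddot s\,D\Lambda=D(U^2D\Lambda)+O(w^{-1}).
$$
Hence, modulo nonpositive powers of $w$,
$$
D^{-1}\ddot P\equiv U^2D\Lambda,\qquad D^{-1}\dddot P\equiv2U\ddot\Lambda-U^2D\dot\Lambda\equiv D(U^3D\Lambda).
$$
Now $J=\langle ND^{-1}\dddot P\rangle+3\langle\dot ND^{-1}\ddot P\rangle-\langle\dot\Lambda^3/D\Lambda\rangle_\infty$ is a polynomial in finitely many coefficients of $N$ and $\dot N$. Its derivatives with respect to $\dot N$ and $N$ in a direction $\nu=O(w^{-1})$ are
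$$
3\ct{\nu\,(D^{-1}\ddot P-U^2D\Lambda)}_\infty\qquad\text{and}\qquad\ct{\nu\,(D^{-1}\dddot P-D(U^3D\Lambda))}_\infty ,
$$
and both vanish. So (\ref{Jred}) applies. As $\deg P^\circ<a$, it gives
$$
-J=3\dot\zeta\dot u^2+3\dot u\,\ct{(P^\circ)^2/DP}_\infty+\ct{(P^\circ)^3/DP}_\infty .
$$
The middle bracket is the coefficient of $dK/K$ in $\dot s^2\,d(K^a)$, computed with $u=\zeta=N=0$. By (\ref{s}) it equals $\frac1a\sum_{n=1}^{a-1}\dot t_n\dot t_{a-n}$.

It remains to see that the last bracket, which is polynomial in the $t_n$, is a third derivative. Take $k=1$ and $V=w$, so that $\Lambda_1=u+P+Q/w$. Then $\sum\eta_md\lambda_m^3$ is the structure tensor of the genus zero Hurwitz--Frobenius manifold of these Laurent polynomials with primary differential $dw/w$, and $u,\zeta,t_n$ are its flat coordinates (\cite[Lecture 5]{D1}, \cite{DZ}). This tensor has a potential. By Corollary \ref{residue}, so does the last bracket. \fd

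From now on $a_1,\dots,a_k$ are positive integers, $a_0=1$, and $P_i=P^{(a_i)}$ with parameters $t_{i,n}$.

\begin{Prop}\label{F}
The series
\begin{equation}\label{FGW}
F=\frac{u^2t}2+\sum_{i=1}^k\Big(\frac u{2a_i}\sum_{n=1}^{a_i-1}t_{i,n}t_{i,a_i-n}+\mathcal A_{a_i}(t_{i,1},\dots,t_{i,a_i-1})\Big)+H(P;e^t)
\end{equation}
converges for $\Re t\ll0$, locally uniformly in the other variables. It is the prepotential of a Frobenius manifold of charge one with
$$
e=\partial_u,\qquad E=u\partial_u+\sum_{i,n}\Big(1-\frac n{a_i}\Big)t_{i,n}\partial_{t_{i,n}}+\chi\,\partial_t ,
$$
and the $\lambda_m$ are its canonical coordinates. For $k\ge3$ and $a_i\geq2$, it is the genus zero Gromov--Witten potential of the orbifold line $\P^1_{a_1,\dots,a_k}$.
\end{Prop}
\emph{Proof:} Convergence follows from the bound after (\ref{H}). Take the data $u$, $P_0=w$, $P_1(e^tw),P_2,\dots,P_k$. As in the proof of Proposition \ref{Fstar}, Corollary \ref{residue} and Lemma \ref{polyleg} give $d^3F=\sum\eta_md\lambda_m^3$, and Lemma \ref{diag} gives (\ref{WDVV}). Each $\mathcal A_{a_i}$ has degree $2$ for $E$, and so has $H$ by the Riemann--Hurwitz formula. Multiplying $\lambda$ by a constant $b$ and applying Remark \ref{scale} with $c_i=b^{1/a_i}$ realizes the flow of $E$. So $E\lambda_m=\lambda_m$.

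By \cite[Theorems 3.1 and 5.5]{Sh}, the Gromov--Witten potential is the only WDVV solution with the above $e$, $E$ and metric which has the following properties at $u=0$.
\begin{itemize}
\item It is a power series in the $t_{i,n}$ and $e^t$, homogeneous of degree $2$.
\item At $e^t=0$ it is a sum of polynomials, one for each group of variables $(t_{i,n})_n$.
\item The algebra at $t_{i,n}=e^t=0$ is $\C[x_1,\dots,x_k]/(x_ix_j,\,a_ix_i^{a_i}-a_jx_j^{a_j})_{i\neq j}$, with $\partial_{t_{i,n}}=x_i^n$ and $\partial_t=a_1x_1^{a_1}$.
\item The monomial $t_{1,1}\cdots t_{k,1}e^t$ has coefficient $1$.
\end{itemize}
For (\ref{FGW}), the first two are now clear. The third holds because $\partial_l\partial_m\partial_n\mathcal A_a(0)=\delta_{l+m+n,a}/a$. The fourth follows from (\ref{Bell}) and $H=Q\prod_iP_{i,1}+O(Q^2)$. \fd

An expression for the Gromov--Witten potential of the shape (\ref{FGW}) was found by Rossi \cite{Ro}. What we need in addition is the description of its canonical coordinates. We can now state the main theorem.

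\begin{Thm}\label{Main}
Let $a_1,\dots,a_k$ be positive integers and $\chi=2-k+\sum1/a_i$. Consider variables $p,\tau$ and $z_{ij}$, $1\le j\le a_i$, with $\sum_jz_{ij}=0$. For $\mu=(\mu^1,\dots,\mu^k)$, where the $\mu^i\in\Z_{\ge0}^{a_i}$ have a common sum $d\geq1$, put $\alpha_\mu=d\tau+\sum_{i,j}\mu^i_jz_{ij}$. Define
\begin{equation}\label{main}
F^\star=\frac{\chi p^3}6+\frac{p^2\tau}2+\sum_{i,j}\Big(\frac{a_i}{12}z_{ij}^3-\frac p2z_{ij}^2\Big)+\sum_i\sum_{j<l}\mathcal L(z_{il}-z_{ij})+\sum_\mu\E_\mu\Li_3(e^{\alpha_\mu}).
\end{equation}
\begin{description}
\item[1)] As a series in $e^\tau$, the last sum converges for $\Re\tau\ll0$, locally uniformly in $z$. The function $F^\star$ solves the WDVV equations with $t^1=p$.
\item[2)] $F^\star$ is the almost dual prepotential of (\ref{FGW}). The Euler field is $\partial_p$ and the intersection form is
\begin{equation}\label{g}
g=\chi\,dp^2+2\,dp\,d\tau-\sum_{i,j}dz_{ij}^2 .
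\end{equation}
\item[3)] The change of variables is as follows. Put
$$
f_i(w)=u+P_i(w)+\sum_{n\geq1}n\frac{\partial H}{\partial P_{i,n}}(P;e^t)\,w^{-n}.
$$
Then $p=\langle\log f_i\rangle$ for every $i$, and $\tau=t-\chi p$. The zeros of $f_i$ which tend to those of $u+P_i$ as $e^t\to0$ are $-e^{p/a_i-z_{ij}}$. Moreover,
\begin{equation}\label{variance}
\sum_\mu d\,\E_\mu\Li_2(e^{\alpha_\mu})=\frac12\ct{(\log f_i)^2}-\frac12\ct{\log f_i}^2 .
\end{equation}
\end{description}
\end{Thm}
\emph{Proof:} The series (\ref{main}) is (\ref{Fm}) with all $m_{ij}=1$, so it solves the WDVV equations formally.

Let $(\lambda,\gamma_i)$ be the glued superpotential with data $u,w,P_1,\dots,P_k$ and $Q=e^t$, over a small polydisc of generic parameters. Put $f_0=\Lambda_0$. By Proposition \ref{ident}, $\Lambda_i=f_i$ for all $i$. Since $u\neq0$, we have $\log\lambda\in R$. Hence $(-\log\lambda,\gamma_i)$ is also a glued superpotential, with
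$$
-\log f_i=-p+P_i^\star+N_i^\star ,
$$
where $p=\langle\log f_i\rangle$ is independent of $i$ by (\ref{moments}).

The power series $\exp(-P_i^\star)=e^{-p}f_i\exp(N_i^\star)$ contains no power of $w$ above $w^{a_i}$. So it is a polynomial with constant term $1$ and leading coefficient $e^{-p}$. Modulo $Q$ it equals $1+P_i/u$, which has simple roots. Therefore
\begin{equation}\label{factor}
\exp(-P_i^\star)=\prod_{j=1}^{a_i}\big(1+e^{z_{ij}-p/a_i}w\big),\qquad\sum_jz_{ij}=0,
\end{equation}
with $z_{ij}\in\O[[Q]]$ and $z_{01}=0$. Apply Remark \ref{scale} with $c_i=-e^{-p/a_i}$. The parameter $Q$ becomes $e^{t-\chi p}=e^\tau$, and the data become those of Proposition \ref{Fstar} with $m_{ij}=1$. The substitution $(u,t_{i,n},e^t)\mapsto(p,z,e^\tau)$ is invertible, as one sees modulo $Q$.

By uniqueness, $-\log\lambda$ is thus the glued superpotential of Proposition \ref{Fstar}. Its critical values are $-\log\lambda_m$, and the corresponding coefficients are $-\lambda_m\eta_m$. Hence, in the coordinates $(p,z,\tau)$,
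$$
d^3F^\star=\sum_m(-\lambda_m\eta_m)\Big(-\frac{d\lambda_m}{\lambda_m}\Big)^3=\sum_m\eta_m\lambda_m^{-2}d\lambda_m^3 .
$$
This is $c^\star$, by (\ref{cstar}). Also $\partial_p\log\lambda_m=1$, so $E=\partial_p$, and $g=c^\star(E,\cdot,\cdot)$ equals (\ref{g}). By Proposition \ref{ident} and the homogeneity of $\Phi$,
$$
\ct{(\log f_i-p)^2}=2\ct{P_i^\star N_i^\star}=2\,\partial_\tau\Phi ,
$$
which is (\ref{variance}). This proves 2) and 3) as identities of formal series.

It remains to prove convergence. Fix any $u\ne0$ and any $t_{i,n}$, and choose a small disc around $w=0$ on which $|P_i|<|u|/2$. By the bound after (\ref{H}), the series $f_i$ converges near the boundary circle for small $e^t$. So $p$, the coefficients of (\ref{factor}) and the right hand side of (\ref{variance}) are given by contour integrals, and are holomorphic near $e^t=0$. The functions $p$ and $e^\tau$, together with the elementary symmetric functions of the $e^{z_{ij}}$ of degrees $1,\dots,a_i-1$, form a system of local coordinates there. Every $z$ is attained at $e^t=0$. The identity (\ref{variance}) extends to non-generic parameters by continuity of its coefficients. Thus $\partial_\tau\Phi$ converges, and so does $\Phi$. \fd

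\subsection{Flat coordinates as Weyl group invariants}
Consider the star-shaped graph with central vertex $*$ and legs $(i,1),\dots,(i,a_i-1)$. To its vertices $\mathsf v$ we attach the linear forms
$$
\alpha_*=\tau+\sum_iz_{i1},\qquad\alpha_{i,n}=z_{i,n+1}-z_{in},\qquad\varpi_*=p,\qquad\varpi_{i,n}=\Big(1-\frac n{a_i}\Big)p+z_{i1}+\dots+z_{in}.
$$
Let $(\cdot,\cdot)$ be the inverse of (\ref{g}). Its nonzero entries are $(p,\tau)=1$, $(\tau,\tau)=-\chi$ and $(z_{ij},z_{il})=1/a_i-\delta_{jl}$. So $-(\alpha_{\mathsf v},\alpha_{\mathsf v'})$ is the Cartan matrix of the graph, $(\varpi_{\mathsf v},\alpha_{\mathsf v'})=\delta_{\mathsf v\mathsf v'}$, and $t=\tau+\chi p$ is orthogonal to all the $\alpha_{\mathsf v}$.

The Kac--Moody Weyl group $W$ is generated by the reflections $s_{\mathsf v}\beta=\beta+(\beta,\alpha_{\mathsf v})\alpha_{\mathsf v}$. It acts on the lattice spanned by $t$ and the $\varpi_{\mathsf v}$, which contains the $\alpha_{\mathsf v}$. Let $\mathcal S$ be the ring of formal sums $\sum c_\beta e^\beta$ over this lattice which are supported in finitely many cones $\beta_0+\sum\Z_{\geq0}\alpha_{\mathsf v}$. Such a sum is invariant if $c_\beta$ is constant on $W$-orbits.

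\begin{Thm}\label{Orbit}
Express $\Theta_*=u$ and $\Theta_{i,n}=P_{i,n}$ in terms of $(p,z,\tau)$ by Theorem \ref{Main}. Then each $\Theta_{\mathsf v}$ is a $W$-invariant element of $\mathcal S$, equal to $e^{\varpi_{\mathsf v}}$ times a power series in the $e^{\alpha_{\mathsf v'}}$ with constant term $1$. The flat coordinates $u,t_{i,n}$ are $W$-invariant. Every $W$-invariant element of $\mathcal S$ is, in a unique way, a Laurent series in $e^t$ whose coefficients are polynomials in $u$ and the $t_{i,n}$.
\end{Thm}
\emph{Proof:} In the preceding proof, rescale by $c_i=-e^{z_{i1}-p/a_i}$ instead. This gives
\begin{equation}\label{fL}
f_i(w)=e^pL_i\big(-e^{z_{i1}-p/a_i}w;\,X,Q\big),\qquad Q=e^{\alpha_*},\quad X_{ij}=e^{z_{ij}-z_{i1}}\quad(j\ge2).
\end{equation}
Here $-\log L_i$ is the $i$-th expansion of the glued superpotential with constant term $0$ and data $-\log(1-w)+\widehat P_i$, where $\widehat P_i=-\sum_{j\ge2}\log(1-X_{ij}w)$ and $\widehat P_0=0$. So $L_i$ is the product of $(1-w)\prod_{j\geq2}(1-X_{ij}w)$ and a series in $1+Qw^{-1}\C[X,w^{-1}][[Q]]$. The coefficient of $w^n$ in (\ref{fL}) therefore has the stated form. It is symmetric in each group $(z_{ij})_j$, hence invariant under the reflections $s_{i,n}$.

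The reflection $s_*$ multiplies $e^p$ and $X_{ij}$ by $Q$, divides $e^{z_{i1}-p/a_i}$ by $Q$, and inverts $Q$. So we must prove
\begin{equation}\label{sym}
L_i(w;X,Q)=Q\,L_i(w/Q;\,QX,\,1/Q).
\end{equation}
To do so we expand in $X$ instead of $Q$. Let $A$ be $\C[Q]$ or $\C[Q^{\pm1}]$, and put $\lambda_\circ=1+Q-\xi=(1-v)(1-Q/v)$. We look for $U,\beta_i\in A[\xi][[X]]$, vanishing at $X=0$, such that
$$
\lambda=\lambda_\circ e^U,\qquad\gamma_i=1+\lambda_\circ\beta_i,\qquad w_i=v\gamma_i
$$
satisfy $\prod\gamma_i^{\eps_i}=1$, and such that
\begin{equation}\label{prob}
\log\frac{\lambda}{(1-w_i)(1-Q/w_i)}+\widehat P_i(w_i)
\end{equation}
contains no positive powers of $w_i$, and no constant term when $i=0$. The logarithm in (\ref{prob}) equals
$$
U+\log\gamma_i-\log\big(1-(v-Q)\beta_i\big)-\log\big(1+(1-v)\beta_i\big)=U+\delta\beta_i+O(\beta_i^2).
$$
So at each order in $X$ the conditions prescribe $\sum\eps_i\beta_i$, the positive parts of the $U+\delta\beta_i$, and the constant term of $U+\delta\beta_0$. Taking the nonnegative part of $U$ is a unitriangular map $A[\xi]\to A[v]$. Taking the positive part of $\delta\beta$ is a unitriangular map $A[\xi]\to vA[v]$. Summing the conditions with weights $\eps_i$ determines the positive part of $U$. Then the $\beta_i$ and the constant term of $U$ are determined. Thus there is a unique solution, and it is the same for both choices of $A$.

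For $A=\C[Q]$, all these series lie in $\C[v,Q/v][[X]]$, and $(-\log\lambda,\gamma_i)$ is a glued superpotential over $\C[[X]]$ with the data above. By Proposition \ref{exist}, $\lambda=L_i(w_i)$. For $A=\C[Q^{\pm1}]$, the problem is preserved by
$$
(v,\,w_i,\,\lambda,\,X,\,Q)\longmapsto(v/Q,\ w_i/Q,\ \lambda/Q,\ QX,\ 1/Q).
$$
Uniqueness gives (\ref{sym}). Hence the $\Theta_{\mathsf v}$ are invariant. By (\ref{Bell}) they generate the same polynomial ring as $u$ and the $t_{i,n}$.

Finally, a minimal exponent $\beta$ of an invariant element satisfies $(\beta,\alpha_{\mathsf v})\geq0$ for all $\mathsf v$, since otherwise $s_{\mathsf v}\beta$ would be smaller. So $\beta=rt+\sum n_{\mathsf v}\varpi_{\mathsf v}$ with $n_{\mathsf v}\geq0$. Subtract a multiple of $e^{rt}\prod\Theta_{\mathsf v}^{n_{\mathsf v}}$ and iterate. For fixed $r$ a cone contains only finitely many such $\beta$, because $r$ fixes the coefficient of $\alpha_*$ and the legs are of finite type. This gives the required expansion. It is unique because the change of variables in Theorem \ref{Main} is invertible. \fd

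Thus the formal orbit space of $W$ carries a Frobenius structure whose intersection form is the invariant form $g$, whose Euler field is $\partial_p$ and whose unit is $\partial/\partial\Theta_*$. By Proposition \ref{F} it is the quantum cohomology of the orbifold line.

\subsection{Some special cases}
The form $\alpha_\mu$ equals $d\alpha_*+\sum_{i,n}(\mu^i_{n+1}+\dots+\mu^i_{a_i})\alpha_{i,n}$. By results of Crawley-Boevey \cite{CB}, recalled in \cite[Section 1.5]{HLRV}, the variety $\mathcal M_\mu$ is empty unless $\alpha_\mu$ is a root, and it is a point if $\alpha_\mu$ is a real root. So the trilogarithms in (\ref{main}) are indexed by the positive roots.

\medskip\noindent$\bullet$ \textbf{The case $\chi>0$.} The root system is of type $ADE$ and the sum is finite. We recover the form of the almost dual prepotential found in \cite{BrMS}.

\medskip\noindent$\bullet$ \textbf{The case $\chi=0$.} The root system is affine, of type $D_4$, $E_6$, $E_7$ or $E_8$. The sum over real roots produces elliptic trilogarithms, and the imaginary roots contribute Euler characteristics of surfaces. See Remark \ref{check}.

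\medskip\noindent$\bullet$ \textbf{The case $\chi<0$.} The root system is indefinite. As an illustration of (\ref{variance}), take all $a_i=2$, so that $\chi<0$ exactly when $k\geq5$. Then $P_i=w^2+t_{i,1}w$ and
$$
H=Q\prod_iP_{i,1}+\frac{Q^2}2\sum_{i<j}P_{i,2}P_{j,2}\prod_{l\ne i,j}P_{l,1}^2+O(Q^3).
$$
With $c_i=2\cosh z_{i1}$, the right hand side of (\ref{variance}) expands as
$$
e^\tau\prod_ic_i+e^{2\tau}\Big(\frac14-\frac12\sum_ic_i^{-2}+\sum_{i<j}c_i^{-2}c_j^{-2}\Big)\prod_ic_i^2+O(e^{3\tau}).
$$
The terms independent of $z$ give $\E_\mu=2^{k-4}(k-1)(k-2)$ for $\mu^1=\dots=\mu^k=(1,1)$. The values $1,6,24,80$ for $k=3,4,5,6$ agree with the examples in \cite[Section 1.5]{HLRV}.

\section{WDVV solutions associated with the exceptional Jacobi groups}
Let $\mathcal R\subset\mathfrak h^*$ be a root system of rank $l$ from the table below. Let $W$ now denote its Weyl group and $L$ its coroot lattice. The invariant form $(\cdot,\cdot)$ is normalized so that long roots have square length $2$. We write $h$ and $h^\vee$ for the Coxeter and dual Coxeter numbers, and $n$ for the largest comark.
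$$
\begin{array}{c|ccccccc}
 &D_4&E_6&E_7&E_8&B_3&F_4&G_2\\\hline
n&2&3&4&6&2&3&2\\
h&6&12&18&30&6&12&6\\
h^\vee&6&12&18&30&5&9&4
\end{array}
$$
These are the types in which the largest comark occurs only once in the affine diagram. On $\Omega=\{(p,z,\tau)\in\C\times\mathfrak h\times\C:\ \Re\tau<0\}$ consider the group $\mathcal J$ generated by $W$ and the maps
\begin{equation}\label{trans}
(p,z,\tau)\mapsto(p,\,z+2\pi{\rm i}\gamma,\,\tau),\qquad(p,z,\tau)\mapsto\Big(p+n(\gamma,z)+\frac n2(\gamma,\gamma)\tau,\ z+\tau\gamma,\ \tau\Big),\qquad\gamma\in L.
\end{equation}
This is the Jacobi group without its modular part. It preserves
$$
g=\frac2n\,dp\,d\tau-(dz,dz),
$$
and it acts freely outside the mirrors $\alpha(z)\in2\pi{\rm i}\Z+\tau\Z$, $\alpha\in\mathcal R$. By \cite{Sa,Sat}, the quotient $\Omega/\mathcal J$ is a dense open subset of a Frobenius manifold of charge one, with Euler field $\partial_p$ and intersection form $g$. This structure is unique up to a rescaling which does not affect $c^\star$.

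We first determine the poles of $c^\star$.

\begin{Lemma}\label{pole}
Let $(X,y_2,\dots,y_N)$ be local coordinates on a Frobenius manifold of charge one. Put $X=x^2$, and suppose that the intersection form is $-dx^2$ plus a constant nondegenerate form in the $dy_j$. Then $c^\star+2\,dx^3/x$ is holomorphic in $(x,y)$.
\end{Lemma}
\emph{Proof:} Transport the product to one-forms by $\eta$. Then (\ref{dual}) gives
$$
g^{-1}(\omega,\omega')=(\omega\circ\omega')(E),\qquad c^\star(g^{-1}\omega,g^{-1}\omega',Z)=(\omega\circ\omega')(Z).
$$
We have $\partial_x=2x\,\partial_X=-g^{-1}dX/2x$. So all components of $c^\star$ in the coordinates $(x,y)$ are holomorphic, except
$$
c^\star(\partial_x,\partial_x,\partial_x)=\frac{(dX\circ dX)(\partial_X)}{2x}.
$$
On $X=0$ the kernel of $g^{-1}$ is spanned by $dX$. It is the annihilator of $E$, hence an ideal, so $dX\circ\omega=\kappa(\omega)\,dX$ for a linear form $\kappa$. Evaluating on $e$ gives $\eta(dX,\omega)=\kappa(\omega)\,e(X)$. In particular $e(X)\ne0$.

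Let $\mathsf D$ be the grading operator on one-forms, that is, the transpose of $\nabla E$, where $\nabla$ is the flat connection of $\eta$. In charge one, homogeneity gives
$$
\mathsf D+\mathsf D^*=1,\qquad(\nabla g^{-1})(\omega,\omega')=\mathsf D\omega\circ\omega'+\omega\circ\mathsf D\omega' .
$$
Differentiate $g^{-1}(dX,dX)=-4X$ at $X=0$. As $dX$ lies in the kernel of $g^{-1}$, we get $\kappa(\mathsf D\,dX)=-2$. Since $\eta(dX,\mathsf D\,dX)=\frac12\eta(dX,dX)$, it follows that $\kappa(dX)=-4$. \fd

Define
$$
\varphi(x,\tau)=\Li_3(e^x)+\frac{x^3}{12}-\frac{x^2\tau}{24}+\sum_{m\ge1}\Big(\Li_3(e^{m\tau+x})+\Li_3(e^{m\tau-x})-2\Li_3(e^{m\tau})\Big).
$$
Up to normalization, this is the elliptic trilogarithm $f$ of \cite{St}.

\begin{Thm}\label{Jacobi}
For each of the seven types above, the almost dual prepotential of $\Omega/\mathcal J$ is
\begin{equation}\label{FJ}
F^\star=\frac{p^2\tau}{2n}-\frac p2(z,z)+\sum_{\alpha>0}\frac2{(\alpha,\alpha)}\,\varphi\big(\alpha(z),\tau\big)+\frac{5h^2}{3n}\Big(\frac{\tau^3}{1440}+\sum_{m\ge1}\Li_3(e^{m\tau})\Big).
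\end{equation}
\end{Thm}
\emph{Proof:} Put $k_\alpha=2/(\alpha,\alpha)$, and let $F_0$ be (\ref{FJ}) without its last term. We need the identities
\begin{equation}\label{sums}
\sum_{\alpha>0}k_\alpha\alpha(z)^2=h\,(z,z),\qquad\sum_{\alpha>0}k_\alpha\alpha(z)^4=3n\,(z,z)^2 .
\end{equation}
The first follows by taking traces. In the second, the left hand side is a multiple of $(z,z)^2$: the exceptional groups have no other quartic invariant, and for $B_3$ and $D_4$ this is seen by direct expansion. Applying the Laplacian and using $\sum_{\alpha>0}\alpha(z)^2=h^\vee(z,z)$, we find that the multiple is $6h^\vee/(l+2)$. By the table it equals $3n$.

\medskip\noindent\textbf{Step 1: $d^3F_0$ is $\mathcal J$-invariant.} Modulo quadratic polynomials, $\Li_3(e^{-x})-\Li_3(e^x)$ equals $x^3/6$. So, modulo quadratic polynomials, $\varphi$ is even and $2\pi{\rm i}$-periodic in $x$, and $\varphi-x^4/24\tau$ is invariant under $x\mapsto x+\tau$. By (\ref{sums}),
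$$
F_0=\frac\tau{2n}\Big(p-\frac{n(z,z)}{2\tau}\Big)^2+\sum_{\alpha>0}k_\alpha\Big(\varphi\big(\alpha(z),\tau\big)-\frac{\alpha(z)^4}{24\tau}\Big),
$$
and the first term is invariant under the second map in (\ref{trans}). As $\mathcal J$ acts by affine maps, the claim follows.

\medskip\noindent\textbf{Step 2: $T=c^\star-d^3F_0$ has the form $T_0(\tau)\,d\tau^3$.} Let $\widehat\alpha=\alpha(z)-2\pi{\rm i}m-m'\tau$ be the equation of a mirror. The polar part of $d^3F_0$ along it is $-k_\alpha\,d\widehat\alpha^3/\widehat\alpha$. Lemma \ref{pole} applies at a generic point of the mirror, with $x=\widehat\alpha/\sqrt{(\alpha,\alpha)}$, and shows that $c^\star$ has the same polar part. By Hartogs' theorem $T$ is holomorphic on $\Omega$.

Both tensors give $g$ when contracted with $\partial_p$. So $T$ does not contain $dp$, and being locally a third differential, it does not depend on $p$. Write
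$$
T=T_3+T_2\,d\tau+T_1\,d\tau^2+T_0\,d\tau^3,
$$
where $T_j(z,\tau)$ is a form of degree $j$ in $dz$. All the $T_j$ are periodic for $2\pi{\rm i}L$, and $T$ is invariant under $z\mapsto z+\tau\gamma$, $dz\mapsto dz+\gamma\,d\tau$.

Thus $T_3$ is periodic for $2\pi{\rm i}L+\tau L$, hence constant in $z$. It vanishes, because none of our groups $W$ has a cubic invariant. Then $T_2$ is constant in $z$ for the same reason, and
$$
T_1(z+\tau\gamma)+2T_2(\gamma,\cdot)=T_1(z).
$$
The $z$-derivatives of $T_1$ are therefore constant in $z$. So $T_1$ is affine and periodic for $2\pi{\rm i}L$, hence constant in $z$. This forces $T_2=0$, and $T_1=0$ by $W$-invariance. Finally $T_0$ is periodic for the whole lattice, so it depends only on $\tau$.

\medskip\noindent\textbf{Step 3: computation of $T_0$.} Let $E_2,E_4$ be the normalized Eisenstein series in $q=e^\tau$. Modulo quadratic polynomials,
$$
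\varphi=-\tfrac12x^2\log x+B(\tau)x^2+O(x^4),\qquad B'=-E_2/24 .
$$
Let $z\to0$ along a generic line, and regard $z$ also as a tangent vector. By (\ref{sums}), on $\mathfrak h$ and up to $O(z^3)$ we have
$$
c^\star(z,z,\cdot)=-h(z,\cdot),\qquad c^\star(\partial_\tau,z,\cdot)=2hB'(z,\cdot),\qquad c^\star(\partial_\tau,\partial_\tau,\cdot)=2hB''(z,\cdot).
$$
Also $c^\star(\partial_\tau,\partial_\tau,\partial_\tau)=T_0+O(z^2)$. Substitute these into the associativity equation
$$
g^{-1}\big(c^\star(\partial_\tau,\partial_\tau,\cdot),c^\star(z,z,\cdot)\big)=g^{-1}\big(c^\star(\partial_\tau,z,\cdot),c^\star(\partial_\tau,z,\cdot)\big).
$$
The terms of order two in $z$ give $-nT_0+2h^2B''=-4h^2B'^2$. Ramanujan's equation $E_2'=(E_2^2-E_4)/12$ then yields
$$
T_0=\frac{h^2}{144\,n}\,E_4 .
$$
This is the third derivative of the last term of (\ref{FJ}). \fd

Functions of the shape (\ref{FJ}), including a correction term depending only on $\tau$, were shown to solve the WDVV equations by Strachan \cite{St}. What is new here is their identification with the orbit spaces. Strachan conjectured that the almost dual prepotential of any Jacobi group is the cubic term plus a finite sum $\sum_{\alpha\in\mathfrak U}h_\alpha\varphi(\alpha(z),\tau)$ with $h^\vee_{\mathfrak U}=0$, that is, with $\sum h_\alpha\alpha(z)^2=0$.

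\begin{Cor}
Strachan's conjecture fails for the Saito--Satake Frobenius structures of types $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, $D_4$ and $B_3$.
\end{Cor}
\emph{Proof:} For a function of the conjectured form, $c^\star(z,z,z)=O(z^4)$ as $z\to0$. For (\ref{FJ}) we have $c^\star(z,z,z)=-h(z,z)+O(z^4)$. \fd

\begin{Remark}\label{check}\rm
The total coefficient of $\Li_3(e^{m\tau})$ in (\ref{FJ}) is $5h^2/3n-lh$. For $D_4,E_6,E_7,E_8$ it equals $6,8,9,10$. These are the Euler characteristics of a cubic surface minus a triangle of lines, and of del Pezzo surfaces of degrees $3,2,1$ minus a nodal rational curve. Those surfaces are the character varieties of the imaginary roots in the four affine cases \cite[Section 1.5]{HLRV}. So Theorems \ref{Main} and \ref{Jacobi}, which were proved independently, give the same coefficients.
\end{Remark}

\begin{thebibliography}{99}
\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake, J. Shiraishi, \emph{Collective field theory, Calogero--Sutherland model and generalized matrix models}, Phys. Lett. B 347 (1995).
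\bibitem{Be} M. Bertola, \emph{Frobenius manifold structure on orbit space of Jacobi groups, I and II}, Differential Geom. Appl. 13 (2000).
\bibitem{BS} M. Bousquet-M\'elou, G. Schaeffer, \emph{Enumeration of planar constellations}, Adv. in Appl. Math. 24 (2000).
\bibitem{BrMS} A. Brini, J. Ma, I. A. B. Strachan, \emph{Dubrovin duality and mirror symmetry for ADE resolutions}, arXiv:2501.05753.
\bibitem{BG} J. Bryan, A. Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory 2 (2008).
\bibitem{CDDP} W.-Y. Chuang, D.-E. Diaconescu, R. Donagi, T. Pantev, \emph{Parabolic refined invariants and Macdonald polynomials}, Comm. Math. Phys. 335 (2015).
\bibitem{CB} W. Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).
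\bibitem{D1} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{D2} B. Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2, 212 (2004).
\bibitem{DZ} B. Dubrovin, Y. Zhang, \emph{Extended affine Weyl groups and Frobenius manifolds}, Compositio Math. 111 (1998).
\bibitem{HLRV} T. Hausel, E. Letellier, F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. 160 (2011), arXiv:0810.2076.
\bibitem{IMM} H. Iritani, E. Mann, T. Mignon, \emph{Quantum Serre theorem as a duality between quantum D-modules}, Int. Math. Res. Not. (2016).
\bibitem{Ma} J. Ma, \emph{On orbifold quantum cohomology of foldings of ADE resolutions}, arXiv:2607.11766.
\bibitem{MN} A. Marshakov, N. Nekrasov, \emph{Extended Seiberg--Witten theory and integrable hierarchy}, JHEP 01 (2007) 104.
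\bibitem{NP} N. Nekrasov, V. Pestun, \emph{Seiberg--Witten geometry of four-dimensional $\mathcal N=2$ quiver gauge theories}, SIGMA 19 (2023).
\bibitem{R1} C. Rejeb, \emph{New formula for the prepotentials associated with Hurwitz--Frobenius manifolds and generalized WDVV equations}, arXiv:2312.00317.
\bibitem{R2} C. Rejeb, \emph{WDVV solutions associated with the genus one holomorphic differential}, arXiv preprint, February 2024.
\bibitem{RS} A. Riley, I. A. B. Strachan, \emph{Duality for Jacobi group orbit spaces and elliptic solutions of the WDVV equations}, Lett. Math. Phys. 77 (2006).
\bibitem{Ro} P. Rossi, \emph{Gromov--Witten theory of orbicurves, the space of tri-polynomials and symplectic field theory of Seifert fibrations}, Math. Ann. 348 (2010).
\bibitem{Sa} K. Saito, \emph{Extended affine root systems II (flat invariants)}, Publ. RIMS 26 (1990).
\bibitem{Sat} I. Satake, \emph{Frobenius manifolds for elliptic root systems}, Osaka J. Math. 47 (2010), 301--330.
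\bibitem{Sh} Y. Shiraishi, \emph{On Frobenius manifolds from Gromov--Witten theory of orbifold projective lines with $r$ orbifold points}, Tohoku Math. J. 70 (2018), arXiv:1412.3575.
\bibitem{St} I. A. B. Strachan, \emph{Weyl groups and elliptic solutions of the WDVV equations}, Adv. Math. 224 (2010), arXiv:0802.0388.
\end{thebibliography}
\end{document}
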